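\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thms}{Theorem}[subsection]
\newtheorem{props}[thms]{Proposition}
\newtheorem{lems}[thms]{Lemma}
\theoremstyle{definition}
\newtheorem{defns}[thms]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F_2}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}
\begin{document}

\title[The squaring operation and generic degrees]
{Kameko's squaring operation and the hit problem\\
in generic degrees for any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $QP_k$ be the space of indecomposables of $\F[x_1,\dots,x_k]$ over the
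mod-2 Steenrod algebra, and let $n=\sum_{i=1}^{k-2}(2^{d_i}-1)$. Sum
conjectured that the kernel of Kameko's squaring operation on $(QP_k)_n$ has
dimension $\prod_{i=3}^k(2^i-1)$ for generic $n$, and he proved this for
$k=5$. We prove the conjecture for all $k$, assuming only that
$d_i-d_{i+1}\geqslant2$ and $d_{k-2}\geqslant3$. We also show that the
Walker--Wood lower bound for $\dim(QP_k)_n$ is an equality throughout its
range. No inequality in the hypotheses of either result can be relaxed.
Finally, we prove a product formula for $QP_k$. It gives the dimension in
generic degrees with any number of terms, and for each $k$ it reduces the hit
problem to finitely many degrees.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $P_k=\F[x_1,\dots,x_k]$, with $\deg x_i=1$. This is the mod-2 cohomology
of $B(\mathbb Z/2)^k$, so it carries commuting actions of the Steenrod algebra
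$\A$ and of $GL_k=GL_k(\F)$. Write $\A^+$ for the augmentation ideal. The
elements of $\A^+P_k$ are called \emph{hit}, and the \emph{Peterson hit
problem} is to determine $QP_k=P_k/\A^+P_k$ in every degree. It was solved by
Peterson \cite{pe} for $k\leqslant2$, by Kameko \cite{ka} for $k=3$, and by Sum
\cite{su2} for $k=4$.

Let $\mu(n)$ be the least $s$ for which one can write
\begin{equation}\label{eqn}
n=\sum_{i=1}^s(2^{d_i}-1),\qquad d_1\geqslant\dots\geqslant d_s>0 .
\end{equation}
If the $d_i$ in such an expression are distinct, then $\mu(n)=s$. Let
$\varphi:P_k\to P_k$ be the linear map that sends a monomial $x_1\cdots x_ky^2$
to $y$ and every other monomial to $0$. It satisfies
$\varphi Sq^{2i}=Sq^i\varphi$ and $\varphi Sq^{2i+1}=0$. It therefore induces
\emph{Kameko's squaring operation}
\[(\widetilde{Sq}^0_*)_{(k,n)}:(QP_k)_n\longrightarrow(QP_k)_{(n-k)/2},\]
which is an epimorphism of $GL_k$-modules. Wood \cite{wo} proved that
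$(QP_k)_n=0$ if $\mu(n)>k$, and Kameko \cite{ka} proved that the operation is
bijective if $\mu(n)=k$. Generic degrees with $\mu(n)=k-1$ were treated by
Crabb and Hubbuck \cite{ch}, Repka and Selick \cite{res}, Nam \cite{na}, Walker
and Wood \cite{wa2} and Sum \cite{su2}. For the next case Sum proposed the
following.

\begin{con}[Sum \cite{su}]\label{conj}
Let $k\geqslant3$ and $n=\sum_{i=1}^{k-2}(2^{d_i}-1)$. If $d_i-d_{i+1}>i+2$ for
$1\leqslant i\leqslant k-3$ and $d_{k-2}>k$, then
$\dim\Ker(\widetilde{Sq}^0_*)_{(k,n)}=\prod_{i=3}^k(2^i-1)$.
\end{con}

The conjecture is known for $k\leqslant4$. The main theorem of \cite{su4} is
the case $k=5$, proved for $d_3\geqslant6$ and gaps at least $4$; in that range
$\dim(QP_5)_n=13020$. Wider ranges for $k=5$ were recently announced in
\cite{su5}. We know of no earlier proof for any $k\geqslant6$. Our first result
covers every $k$, with hypotheses that do not grow with $k$.

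\begin{thm}\label{A}
Let $k\geqslant3$ and $n=\sum_{i=1}^{k-2}(2^{d_i}-1)$. If
$d_i-d_{i+1}\geqslant2$ for $1\leqslant i\leqslant k-3$ and
$d_{k-2}\geqslant3$, then $\Ker(\widetilde{Sq}^0_*)_{(k,n)}$ is the permutation
module of $GL_k$ on the flags $W_1\subset\dots\subset W_{k-2}\subset\F^k$ with
$\dim W_i=i$. In particular,
\[\dim\Ker(\widetilde{Sq}^0_*)_{(k,n)}=\prod_{i=3}^k(2^i-1),\]
and Conjecture~\ref{conj} is true.
\end{thm}

The second result concerns the whole of $(QP_k)_n$. The inequality
``$\geqslant$'' in it is due to Walker and Wood
\cite[Proposition 24.5.1]{wa4}, under the same hypotheses.

\begin{thm}\label{B}
Let $k\geqslant3$ and $n=\sum_{i=1}^{k-2}(2^{d_i}-1)$. If
$d_i-d_{i+1}\geqslant4$ for $1\leqslant i\leqslant k-3$ and
$d_{k-2}\geqslant5$, then
\[\dim(QP_k)_n=(k-1)\prod_{i=3}^k(2^i-1).\]
\end{thm}

Both theorems are sharp. For every $k$, each of them becomes false if any one
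of its inequalities is relaxed by $1$ (Proposition~\ref{sharp}).

To treat arbitrary $\mu(n)$ we shift the grading. For an $\F$-vector space $V$,
let $P(V)$ be the symmetric algebra on $V^*$, and put
\[E_\sigma(V)=(QP(V))_{\sigma-\dim V},\qquad
q_r(\sigma)=\dim E_\sigma(\F^r),\qquad [r]!=\prod_{i=1}^r(2^i-1).\]

\begin{thm}\label{C}
Let $\dim V=k$, let $N$ be a power of $2$, and let $\sigma_1,\sigma_2$ be
positive integers with $\sigma_1<N$ and $2^{2k+1}N\mid\sigma_2$. There is an
isomorphism of $GL(V)$-modules
\[E_{\sigma_1+\sigma_2}(V)\cong\bigoplus_{W\subset V}
E_{\sigma_1}(V/W)\otimes E_{\sigma_2}(W),\]
where $W$ runs over all subspaces of $V$.
\end{thm}

We do not claim that the exponent $2k+1$ is best possible. Some of the formulas
announced for $k=5$ in \cite{su5} have this shape, with smaller thresholds. Set
\[Z_\sigma(z)=\sum_{r\geqslant0}q_r(\sigma)\frac{z^r}{[r]!},\qquad
C(z)=\sum_{r\geqslant1}\frac{z^r}{2^r-1}.\]
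Theorem~\ref{C} and a theorem of Hai \cite{hai} give the generic dimension for
every value of $\mu$.

\begin{corl}\label{D}
Let $n$ be as in \eqref{eqn} with $1\leqslant s\leqslant k$. If
$d_i-d_{i+1}\geqslant2k+2$ for $1\leqslant i<s$ and $d_s\geqslant3k$, then
$\dim(QP_k)_n$ is $[k]!$ times the coefficient of $z^k$ in
$Z_{k-s}(z)\,C(z)^s$.
\end{corl}

The polynomial $Z_{k-s}$ involves only the spaces $(QP_r)_m$ with $r+m=k-s$.
For example, $Z_3=\frac23z^2+\frac1{21}z^3$, so the dimension for $s=k-3$ is
$(14k-39)[k]!/63$. For $k=5$ and $s=1,2$ the corollary gives $1612$ and $4805$,
in agreement with \cite{su5}. The next corollary strengthens the boundedness
theorem of Carlisle and Wood \cite{cw}.

\begin{corl}\label{E}
Every $GL_k$-module $(QP_k)_n$ is obtained by tensor products, parabolic
induction and direct sums from the modules $(QP_r)_m$ with $r\leqslant k$ and
$m<2^{2k^2}$.
\end{corl}

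The proofs do not use admissible monomials. We work with ideals generated by a
product of linear forms. A residue identity shows that a deep part of such an
ideal is hit, and what remains is filtered by ideals of the same kind on
hyperplanes. The flag functionals in Section~\ref{s3} come from
\cite{ch,res,wa2}. The ideals in Section~\ref{s5} extend those of Hai
\cite{hai}, and our use of duality is in the spirit of Meyer and Smith
\cite{ms}.

Section~\ref{s2} contains the tools. We prove Theorem~\ref{A} in
Section~\ref{s3} and Theorem~\ref{B} in Section~\ref{s4}. Section~\ref{s5}
contains the proofs of Theorem~\ref{C}, its corollaries and the sharpness
statement.

\section{Preliminaries}\label{s2}

In this section $\dim V=r$, $P=P(V)$, and $x_1,\dots,x_r$ is a basis of $V^*$.

\subsection{Notation and criteria for hit polynomials}

For an $\A$-module $M$ put $QM=M/\A^+M$. The elements of $\A^+M$ are \emph{hit
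in $M$}. A linear form on $M_n$ that vanishes on them is an \emph{invariant
functional}. Since $Q$ is right exact, $\dim(QM)_n$ is at most the sum of the
corresponding dimensions for the subquotients of a finite filtration of $M$.
With $\chi$ the antipode of $\A$, we have the $\chi$-trick \cite{wo}:
\begin{equation}\label{chi}
Sq^i(f)\,g=\sum_{j=0}^iSq^j\bigl(f\,\chi(Sq^{i-j})g\bigr).
\end{equation}

Let $\alpha(m)$ be the number of ones in the binary expansion of $m$. Let
$\low(m)$ be the largest power of $2$ dividing $m$, with $\low(0)=\infty$.
Recall that $\mu(n)\leqslant j$ if and only if $\alpha(n+j)\leqslant j$. If $m$
is a positive multiple of $2^r$ and $1\leqslant t\leqslant r$, then
$\alpha(m-t)\geqslant r-t+1$. Hence
\begin{equation}\label{mu}
\mu(m-\rho)\geqslant\rho\qquad(1\leqslant\rho\leqslant r).
\end{equation}
So the theorems of Wood and Kameko give $E_\sigma(V)=0$ if $\alpha(\sigma)>r$,
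and
\begin{equation}\label{kam}
E_{2\sigma}(V)\cong E_\sigma(V)\quad\text{if $2\sigma$ is a positive multiple
of $2^r$.}
\end{equation}
Wood's theorem holds in a stronger form: a monomial of degree $n$ with fewer
than $\mu(n)$ odd exponents is hit. This is the case $L=2$ of the following.

\begin{thms}[Silverman {\cite[Theorem 1.2]{sl2}}]\label{sil}
Let $f,g$ be homogeneous polynomials and let $L$ be a power of $2$. If
$\deg f<(L-1)\mu(\deg g)$, then $fg^L$ is hit.
\end{thms}

\begin{defns}
An \emph{Euler class} on $V$ is a product $\tau$ of nonzero linear forms,
possibly empty. The ideal $\tau P$ is stable under $\A$. We write $c(\tau)$ for
the largest multiplicity of a linear form in $\tau$, and
\[q(\tau,\sigma)=\dim\bigl(Q(\tau P)\bigr)_{\sigma-r}.\]
For a subspace $W$, let $e_W$ be the product of all linear forms that are not
identically zero on $W$. Put $e=e(V)=e_V$, and $e_v=e_{\langle v\rangle}$ for
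$v\ne0$. Note that $e_W|_W=e(W)^{2^{r-\dim W}}$.
\end{defns}

\begin{lems}\label{silthom}
In Theorem~\ref{sil}, if $f\in\tau P$, then $fg^L$ is hit in $\tau P$.
\end{lems}

\begin{proof}
Write $\tau=\ell_1\cdots\ell_m$ and $f=\tau f_1$, and adjoin variables
$z_1,\dots,z_m$. Then $z_1\cdots z_mf_1g^L$ is hit. The ideal
$(z_1\cdots z_m)$ is a direct summand as an $\A$-module, so this polynomial is
hit in that ideal. Now substitute $\ell_i$ for $z_i$.
\end{proof}

The Steenrod algebra also acts on the localizations of $P$, and the Cartan
formula remains valid there.

\begin{lems}\label{dual}
Let $L$ be a power of $2$ and $\mathfrak n=(x_1^L,\dots,x_r^L)$. Assume either
\[\text{\rm(a) }\ 2\deg\tau<L,\qquad\text{or}\qquad
\text{\rm(b) }\ r=2,\ L\geqslant4,\ c(\tau)\leqslant L/4 .\]
Let $\theta$ be a linear form on $(\tau P)_{r(L-1)}$ that vanishes on
$\tau\mathfrak n$ and on $Sq^i(\tau P)$ for $0<i<L$. Then $\theta$ is a
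multiple of the functional $\kappa$ that takes the coefficient of
$(x_1\cdots x_r)^{L-1}$.
\end{lems}

\begin{proof}
The pairing $\kappa(fg)$ on $P/\mathfrak n$ is perfect. Hence
$\theta(f)=\kappa(fF)$, where $F=B/\tau$ for a polynomial $B$ of degree
$\deg\tau$. We must show that $F$ is constant.

Each $B_i=\tau Sq^iF$ is a polynomial of degree $\deg\tau+i$. The functional
$\kappa$ vanishes on hit polynomials. For $f\in\tau P$ and $0<i<L$, identity
\eqref{chi} therefore gives $\kappa(fSq^iF)=\theta(\chi(Sq^i)f)=0$. Thus
$B_i\in\mathfrak n$ for $0<i<L$.

In case (a) it follows that $B_i=0$ for $0<i\leqslant\deg\tau$. Then
$B^2=Sq^{\deg\tau}(F\tau)=F\tau^2=B\tau$, so $F$ is $0$ or $1$.

In case (b) suppose that $F$ is not constant. Write $F=F_1^m$, where $m$ is a
power of $2$ and $F_1$ is not a square. Since $F$ has a pole,
$m\leqslant L/4$. As a function of $x_1/x_2$, $F_1$ has nonzero derivative, so
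$Sq^mF=(Sq^1F_1)^m\ne0$. Thus $B_m$ is a nonzero element of $\mathfrak n$ of
degree $\deg\tau+m\leqslant L$. This forces $m=L/4$ and $\tau=e^m$. Hence
$F_1=\lambda+\sum_\ell\lambda_\ell\,\ell'/\ell$, where $\ell$ runs over the
three nonzero linear forms and $\ell'$ is one of the other two. Since
$Sq^i(\ell'/\ell)=e\ell^{i-3}$ for $i>0$, we have
\[eSq^1F_1\equiv x_1^2x_2^2\sum\lambda_\ell,\qquad
eSq^2F_1\equiv x_1^2x_2^2\sum\lambda_\ell\,\ell\pmod{(x_1^4,x_2^4)}.\]
The $m$-th powers of the left sides are $B_m$ and $B_{2m}$, so both sums
vanish. Then every $\lambda_\ell$ is zero, a contradiction.
\end{proof}

\subsection{Some relations in stable ideals}

For a subspace $U\subset V^*$, the polynomial $\phi_U(t)=\prod_{u\in U}(t+u)$
is additive in $t$. For $v\in V$ define the divided derivatives by
$f(x+tv)=\sum_jt^j\partial_v^{(j)}f$. If $v\ne0$ and $U=\{\ell:\ell(v)=0\}$,
then
\begin{equation}\label{ev}
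e_v(x+tv)=e_v+\phi_U(t),\qquad \phi_U(t)=e't+bt^2+\cdots,\qquad e'=e/e_v .
\end{equation}
Here $e'$ and $b$ are polynomials in the elements of $U$.

\begin{lems}\label{rel}
Let $M\subset P$ be an ideal stable under $\A$, and let $f\in M$ and
$0\ne v\in V$. Let $\sigma>0$ and $N=\low(\sigma)$, and let $j$ be any power of
$2$. Each of
\[\text{\rm(i) }\ e^Nf,\qquad
\text{\rm(ii) }\ e_v^{2j}\partial_v^{(j)}f,\qquad
\text{\rm(iii) }\ e_v^N\partial_v^{(N)}f\]
is hit in $M$ whenever it has degree $\sigma-r$.
\end{lems}

\begin{proof}
Take $v$ as the first basis vector. Let $\Res$ denote the coefficient of
$(x_1\cdots x_r)^{-1}$ in a Laurent polynomial. It vanishes on the image of
$\A^+$, because $\binom{-1-i}{i}$ is even for $i>0$. Also
$\Res(G\,\partial_v^{(i)}F)=\Res(F\,\partial_v^{(i)}G)$, as one checks on
monomials.

Let $\theta$ be any linear form on $P_{\sigma-r}$ that vanishes on $\A^+M$,
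extended by zero to the other degrees. Write $\theta(g)=\Res(gF)$, with $F$ a
homogeneous Laurent polynomial of degree $-\sigma$. For $\Theta\in\A^+$ and
$g\in M$,
\begin{equation}\label{kill}
\Res(g\,\Theta F)=\Res(\chi(\Theta)g\cdot F)=0 .
\end{equation}
If $\psi(t)=t+\sum_{i\geqslant1}\xi_it^{2^i}$, then Milnor's formula \cite{mi}
reads
\[F(\psi(x_1),\dots,\psi(x_r))=
\sum\xi_1^{i_1}\xi_2^{i_2}\cdots Sq(i_1,i_2,\dots)F .\]
Let $\epsilon$ be an indeterminate and
$\phi(t)=t+\epsilon\sum_{i\geqslant0}b_it^{2^i}$ with $b_i\in P$. Then
$\phi=(1+\epsilon b_0)\psi$, where the coefficients $\xi_i$ of $\psi$ lie in
$\epsilon P[[\epsilon]]$. Homogeneity of $F$ and \eqref{kill} give
\begin{equation}\label{master}
\Res\bigl(f\cdot F(\phi(x_1),\dots,\phi(x_r))\bigr)
=\theta\bigl((1+\epsilon b_0)^{-\sigma}f\bigr)\quad\text{in }\F[[\epsilon]].
\end{equation}
Note that $\binom{-\sigma}{N}$ is odd. We apply \eqref{master} three times.

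First take $\phi=t+\epsilon\phi_{V^*}(t)$. It fixes every $x_i$, and $b_0=e$.
The coefficient of $\epsilon^N$ gives $\theta(e^Nf)=0$.

Next take $\phi=t+\epsilon\phi_U(t)^2$, with $U$ as in \eqref{ev}. It sends
$x_1$ to $x_1+\epsilon e_v^2$ and fixes the other variables, and $b_0=0$. The
coefficient of $\epsilon^j$ gives $\theta(\partial_v^{(j)}(e_v^{2j}f))=0$. This
is (ii), because $\partial_v^{(j)}$ commutes with multiplication by $2j$-th
powers.

Finally take $\phi=t+\epsilon\phi_U(t)$. The coefficient of $\epsilon^N$ gives
$\theta(\partial_v^{(N)}(e_v^Nf))=\theta(e'^Nf)$. By \eqref{ev},
$\partial_v^{(N)}(e_v^Nf)=e'^Nf+e_v^N\partial_v^{(N)}f$, and (iii) follows.
\end{proof}

\begin{lems}\label{slice}
Let $x_1,\dots,x_w,y_1,\dots,y_{r-w}$ be coordinates on $V$ and let
$W=\{y=0\}$. Let $L$ be a power of $2$, $L'\in\{0,L\}$ and $T=L+L'$. Let
$h\in\F[y]$ be homogeneous, and let $M$ be a stable ideal containing
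$e_W^{L'}h$.

{\rm i)} If $L\nmid|\beta|+w$, then $e_W^Thx^\beta$ is hit in $M$.

{\rm ii)} If $L\mid|\beta|+w$ and $0<i<L$, then $e_W^TSq^i(h)x^\beta$ is hit in
$M$.
\end{lems}

\begin{proof}
i) Some exponent $\beta_l$ is not congruent to $-1$ modulo $L$. Choose a power
of two $j<L$ that is absent from the binary expansion of $\beta_l$, and let
$v\in W$ be the basis vector dual to $x_l$. Then
$x^\beta=\partial_v^{(j)}(x_l^jx^\beta)$. The polynomial $e_W^T/e_v^{2j}$ is a
$2j$-th power and is divisible by $e_W^{L'}$. Apply Lemma~\ref{rel}(ii) to
$f=(e_W^T/e_v^{2j})hx_l^jx^\beta$.

ii) Operations of degree less than $L$ commute with multiplication by $e_W^T$.
By \eqref{chi}, our element is congruent to $e_W^Th\,\chi(Sq^i)(x^\beta)$
modulo $\A^+M$. Part i) applies to each term.
\end{proof}

\subsection{Restriction to hyperplanes}

Let $\tau\mid\tau'$ be Euler classes. Passing from $\tau$ to $\tau'$ one linear
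factor at a time gives a filtration of $\tau P/\tau'P$. Consider a step from
$\tau_1$ to $\tau_1\ell$ that raises the multiplicity of $\ell$ to $u$. Put
$H=\ker\ell$ and $\eta=(\tau_1/\ell^{u-1})|_H$. The total square of
$\ell^{u-1}$ is congruent to $\ell^{u-1}$ modulo $\ell^u$. Hence, as
$\A$-modules,
\[\tau_1P/\tau_1\ell P\cong\Sigma^{u-1}\eta P(H),\qquad
\tau_1g\mapsto\eta\cdot g|_H .\]
We call $(\eta,u)$ a \emph{piece between $\tau$ and $\tau'$}. The following
facts will be used throughout.
\begin{itemize}
\item In degree $\sigma-r$, the indecomposables of this subquotient have
dimension $q(\eta,\sigma-u)$.
\item $u\leqslant c(\tau')$ and $c(\eta)\leqslant2c(\tau')$, since a linear
form on $H$ has two extensions to $V$.
\item A nonzero invariant functional $\theta$ on $\tau P$ that vanishes on
$\tau'P$ induces a nonzero invariant functional
$\eta\cdot g|_H\mapsto\theta(\tau_1g)$ on some piece. Indeed, take the last
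term of the filtration on which $\theta$ is nonzero.
\end{itemize}

For $\sigma>0$ and $r>0$, the pieces between $\tau$ and $\tau e^{\low(\sigma)}$
are the \emph{standard pieces} of $(\tau,\sigma)$. By Lemma~\ref{rel}(i), every
invariant functional on $(\tau P)_{\sigma-r}$ vanishes on
$\tau e^{\low(\sigma)}P$. So, summing over the standard pieces,
\begin{equation}\label{rec}
q(\tau,\sigma)\leqslant\sum q(\eta,\sigma-u),\qquad
u\leqslant c(\tau)+\low(\sigma),\qquad
c(\eta)\leqslant2c(\tau)+2\low(\sigma).
\end{equation}

\section{On the kernel of Kameko's squaring operation}\label{s3}

We first bound $q(\tau,\sigma)$ when the binary digits of $\sigma$ are
separated. We then deduce a theorem on flags of any length, which contains
Theorem~\ref{A}.

\subsection{Upper bounds for ideals generated by an Euler class}

Call an integer $\gamma\geqslant0$ \emph{$r$-sparse} if it is a sum of $r$
powers of $2$, each at least four times the next. We remove its digits one at a
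time, writing $\gamma_0=\gamma$, $N_i=\low(\gamma_i)$ and
$\gamma_{i+1}=\gamma_i-N_i$, and we put $N=N_0$. In this subsection $\tau$ is
an Euler class on a space $V$ of dimension $r$, and $\gamma$ is $r$-sparse.

\begin{lems}\label{van}
If $0<t<N$ and $c(\tau)<N$, then $q(\tau,\gamma+t)=0$.
\end{lems}

\begin{proof}
For $r=0$ we have $\gamma=0$ and $P=\F$, so the claim is clear. Let $r>0$.
Since $\low(\gamma+t)\leqslant t$, a standard piece has $u<N+t$ and
$c(\eta)<4N\leqslant N_1$. Also $\gamma+t-u=\gamma_1+(N+t-u)$, with
$0<N+t-u<N_1$. The result follows from \eqref{rec} by induction on $r$.
\end{proof}

\begin{props}\label{count}
If $\gamma$ is even and $c(\tau)\leqslant N/2$, then
$q(\tau,\gamma)\leqslant[r]!$.
\end{props}

The proof needs one more lemma, which is what allows gaps equal to $2$.

\begin{lems}\label{deep}
If $r>0$ and $N=2p$, then $(e^{2p}P)_{\gamma-r}$ is hit in $e^pP$.
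\end{lems}

\begin{proof}
For $r=1$ this space is zero, so let $r\geqslant2$. Note that
$N_1\geqslant8p$, $N_2\geqslant32p$ and, if $r\geqslant3$,
$N_3\geqslant128p$. Let $\theta$ be an invariant functional on
$(e^pP)_{\gamma-r}$. By Lemma~\ref{rel}(i) it vanishes on $e^{3p}P$.

Fix $v\ne0$, and let $e',b$ be as in \eqref{ev}. For $f=e'^{2p}e^pg$ with
$g\in P$, the Leibniz rule gives
\begin{align*}
e_v^{2p}\partial_v^{(p)}f&=e^{2p}\bigl(e'^{2p}g+e^p\partial_v^{(p)}g\bigr),\\
e_v^{2p}\partial_v^{(2p)}f&=e^{2p}\bigl((e'b)^pg+e'^{2p}\partial_v^{(p)}g
+e^p\partial_v^{(2p)}g\bigr).
\end{align*}
By Lemma~\ref{rel}(ii) and (iii), $\theta$ vanishes on both left sides. The
first identity shows that it vanishes on $e^{2p}e'^{2p}P$. The second then
gives
\begin{equation}\label{extra}
\theta\bigl(e^{2p}(e'b)^pP\bigr)=0 .
\end{equation}

Suppose that $\theta\ne0$ on $e^{2p}P$. Then $\theta$ induces a nonzero
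functional on a piece $(\eta,u)$ between $e^{2p}$ and $e^{3p}$, say at the step
from $\tau_1$ to $\tau_1\ell$. Here $2p<u\leqslant3p$, $c(\eta)\leqslant6p$ and
$\low(\gamma-u)\leqslant p$. This functional in turn induces a nonzero
functional $\theta'$ on a standard piece $(\zeta,u')$ of $(\eta,\gamma-u)$. That
piece lives on a subspace $W$ of codimension $2$, and it satisfies
$u'\leqslant7p$ and $c(\zeta)\leqslant14p$. Now
\[\gamma-u-u'=\gamma_2+t,\qquad t=N_1+2p-u-u',\qquad 0\leqslant t<N_1 .\]
Lemma~\ref{van} forces $t=0$, so $u=3p$ and $u'=7p$. The form that defines $W$
in $\ker\ell$ therefore has multiplicity $6p$ in $\eta$. Hence
$\ell_1^{3p}\mid\tau_1$, where $\ell_1\ne\ell$ is a nonzero linear form
vanishing on $W$.

Choose $v$ with $\ell_1(v)=0$ and $\ell(v)=1$, and put $G=(be'/\ell_1)^p$. By
\eqref{extra}, $\theta$ vanishes on $\tau_1GP$. With $U$ as in \eqref{ev}, the
restriction map $U\to W^*$ is onto and has kernel $\{0,\ell_1\}$. Thus $\phi_U$
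restricts to $\phi_{W^*}^2$, and both $b$ and $e'/\ell_1$ restrict to
$e(W)^2$. So $\theta'$ vanishes on $\zeta e(W)^{4p}P(W)$.

If $r=2$, then $e(W)=1$ and we have a contradiction. If $r\geqslant3$, then
$\theta'$ induces a nonzero functional on a piece $(\xi,u'')$ with
$u''\leqslant18p$ and $c(\xi)\leqslant36p$. But
$\gamma_2-u''=\gamma_3+(N_2-u'')$ with $N_2-u''>0$, which contradicts
Lemma~\ref{van}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{count}]
The case $r=0$ is trivial. For $r>0$ we have $\tau\mid e^{N/2}$. By
Lemma~\ref{deep} it is enough to count the pieces $(\eta,u)$ between $\tau$ and
$e^N$. They satisfy $c(\eta)\leqslant2N\leqslant N_1/2$. Those with $u<N$
contribute nothing, by Lemma~\ref{van}. There are $2^r-1$ pieces with $u=N$,
and by induction each contributes at most $[r-1]!$.
\end{proof}

\subsection{The flag module}

\begin{thms}\label{flag}
Let $1\leqslant s<k$, and let $n$ be as in \eqref{eqn} with
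$d_i-d_{i+1}\geqslant2$ for $1\leqslant i<s$ and $d_s\geqslant k-s+1$. Let
$K\subset(QP_k)_n$ be spanned by the monomials with at most $s$ odd exponents.
Then $K$ is isomorphic to the $GL_k$-module of $\F$-valued functions on the
flags $W_1\subset\dots\subset W_s\subset\F^k$ with $\dim W_i=i$. In particular,
$\dim K=[k]!/[k-s]!$.
\end{thms}

For $s=k-1$ we have $K=(QP_k)_n$. In that case the theorem gives
$\dim(QP_k)_n=[k]!$ for gaps at least $2$, whereas the formulas in
\cite{na,su2} require gaps that grow with $i$.

\begin{proof}
\emph{The upper bound.} Put $m=(n-s)/2$. For a set $I$ of $s$ indices and
$g\in(P_k)_m$, let $\langle I,g\rangle$ be the class of $x_Ig^2$, where
$x_I=\prod_{i\in I}x_i$. Monomials with fewer than $s=\mu(n)$ odd exponents are
hit, so these classes span $K$. Expanding $Sq^{2j}(x_Ig^2)$ shows, for the same
reason, that $\langle I,Sq^jg\rangle=0$ for $j>0$.

The $i$-th Milnor primitive is the derivation sending $x_j$ to
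$x_j^{2^{i+1}}$. Applying these derivations to $x_Jg^2$, where $|J|=s+1$, we
get
\begin{equation}\label{milnor}
\sum_{j\in J}\langle J\setminus j,\ \psi(x_j)g\rangle=0
\end{equation}
for every additive polynomial $\psi$ with coefficients in $P_k$.

Fix $I$. For $a\notin I$, let $U_a$ be the span of the $x_i$ with $i\in I$ and
$i<a$, and put $f_a=\phi_{U_a}(x_a)$. Take $J=I\cup\{a\}$ and
$\psi=\phi_{U_a}$ in \eqref{milnor}. This expresses $\langle I,f_ag\rangle$ in
terms of sets with a smaller sum of elements. So if we order the sets by their
sums, the contribution of $I$ to $K$ is a quotient of $(QR_I)_m$, where
$R_I=P_k/(f_a:a\notin I)$.

Choose a total order on each $U_a$. The module $R_I$ is free over
$P_I=\F[x_i:i\in I]$, with basis
\[\pi_{\mathbf u}=\prod_{a\notin I}\ \prod_{u\in U_a,\ u<u_a}(x_a+u),\qquad
\mathbf u=(u_a)\in\prod_{a\notin I}U_a .\]
Each product $(x_a+u_a)\pi_{\mathbf u}$ is zero or a lexicographically later
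basis element. Hence the final segments of the basis span stable ideals. The
subquotient at $\mathbf u$ is $\tau P_I$, where
$\tau=\prod_a\prod_{u<u_a}(u_a+u)$. We have
$c(\tau)\leqslant k-s\leqslant2^{d_s-2}$, and $m+s=\sum2^{d_i-1}$ is even and
$s$-sparse. By Proposition~\ref{count}, each subquotient contributes at most
$[s]!$.

The pairs $(I,\mathbf u)$ are the reduced echelon forms of the
$(k-s)$-dimensional spaces of linear forms. There are $[k]!/([s]![k-s]!)$ of
them. Thus $\dim K\leqslant[k]!/[k-s]!$, which is the number of flags.

\emph{The lower bound.} This part follows the approach of \cite{ch,wa2}. For
each flag $F$ choose vectors with $W_j=\langle v_1,\dots,v_j\rangle$. Let
$\theta_F(f)$ be the coefficient of $\prod_jt_j^{2^{d_j}-1}$ in
$f(\sum_jt_jv_j)$. This is an invariant functional. Put
$\omega_i=\#\{j:d_j\geqslant i\}$. For linear forms $\ell_{i,a}$, comparing the
parities of exponents one factor at a time gives
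\begin{equation}\label{det}
\theta_F\Bigl(\prod_{i\geqslant1}
(\ell_{i,1}\cdots\ell_{i,\omega_i})^{2^{i-1}}\Bigr)
=\prod_{i\geqslant1}\det\bigl(\ell_{i,a}(v_b)\bigr)_{a,b\leqslant\omega_i}.
\end{equation}
The right side depends only on $F$. So the products on the left span a
$GL_k$-submodule $K'\subset K$ that maps equivariantly to the functions on
flags. By the upper bound, it suffices to show that this map is onto.

In \eqref{det} there are at least two determinants of each size $j<s$, and at
least $k-s+1$ of size $s$. Let $(a_{ij})$ be the $k\times s$ matrix with columns
$v_j$. For $1\leqslant t<k$ put $j(t)=\min(s,k-t)$, and let $D_t$ be the minor
on the rows $t+1,\dots,t+j(t)$ and the first $j(t)$ columns. Use each $D_t$ once
in \eqref{det}, and take all other determinants to be leading principal minors.
Every size occurs among the latter. The resulting function $f$ is therefore
supported on the set $\Omega$ of flags represented by a matrix with $a_{jj}=1$
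and $a_{ij}=0$ for $i<j$. This matrix is unique, and $f=\prod D_t$ on $\Omega$.

The polynomial $\prod D_t$ has degree at most $\sum j(t)$, which is the number
of free entries $a_{ij}$, $i>j$. So $\sum_\Omega f$ is the coefficient of
$\prod_{i>j}a_{ij}$ in $\prod D_t$. The average of $i-j$ over any term of $D_t$
is $t$. By descending induction on $t$, this monomial arises only by choosing
the diagonal term of every $D_t$. Hence $\sum_\Omega f=1$.

The lower unitriangular group is a $2$-group acting transitively on $\Omega$.
So the functions with sum zero form the unique maximal submodule of
$\F^\Omega$, and $f$ generates $\F^\Omega$. The image of $K'$ therefore
contains the indicator function of one flag, and hence of every flag.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
If $\varphi(f)=\sum_{i>0}Sq^ig_i$, then $f+\sum Sq^{2i}(x_1\cdots x_kg_i^2)$
lies in $\ker\varphi$. So the kernel of the squaring operation is spanned by
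the monomials with fewer than $k$ odd exponents. Since $n\equiv k\pmod2$, these
have at most $k-2$ odd exponents. Apply Theorem~\ref{flag} with $s=k-2$.
\end{proof}

\section{An application to the dimension of $(QP_k)_n$}\label{s4}

Theorem~\ref{B} will follow from Theorem~\ref{A} and the next proposition,
which allows one more variable than there are digits.

\begin{prop}\label{count2}
Let $\dim V=r\geqslant1$. Let $\gamma$ be a multiple of $8$ that is a sum of
$r-1$ powers of $2$, each at least $16$ times the next. If
$c(\tau)\leqslant\low(\gamma)/8$, then
$q(\tau,\gamma)\leqslant(r-1)[r]!/3$.
\end{prop}

For $r=1$ the degree is $-1$ and there is nothing to prove. Let $r\geqslant2$
and keep the notation $N,N_i,\gamma_i$ of Section~\ref{s3}. Then $\gamma_1$ is
$(r-2)$-sparse, $N_1\geqslant16N$ and, if $r\geqslant3$, $N_2\geqslant256N$.

\begin{lem}\label{two}
Let $\eta$ be an Euler class on a hyperplane $H$, with
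$c(\eta)\leqslant9N/4$. Let $1\leqslant u\leqslant9N/8$ and $u\ne N$.

{\rm i)} If $u<\gamma$, then every standard piece $(\zeta,u')$ of
$(\eta,\gamma-u)$ has $c(\zeta)\leqslant8N$, and $q(\zeta,\gamma-u-u')=0$
unless $u+u'=N$.

{\rm ii)} If every nonzero linear form on $H$ has multiplicity at least $N-u$
in $\eta$, then $q(\eta,\gamma-u)=0$. This applies in particular when $u>N$.
\end{lem}

\begin{proof}
i) We have $\low(\gamma-u)\leqslant|N-u|<N$. Hence $c(\zeta)\leqslant8N$, and
$t=u+u'-N$ is at most $5N/2$. Note that $\gamma-u-u'=\gamma_1-t$. If $t<0$,
apply Lemma~\ref{van}. If $t>0$ and $r=2$, the degree is negative. If $t>0$ and
$r\geqslant3$, then $\low(\gamma_1-t)\leqslant2N$. A standard piece
$(\xi,u'')$ of $(\zeta,\gamma_1-t)$ then has $u''\leqslant10N$ and
$c(\xi)\leqslant20N$. Since $t+u''<N_1$, Lemma~\ref{van} applies to it.

ii) If $u\geqslant\gamma$, the degree is negative. Otherwise every standard
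piece has $u'>N-u$, and i) applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{count2}]
We use induction on $r$. Put $P=P(V)$, $M=\tau P$ and $\overline M=M/e^{N-1}P$.
All indecomposables are taken in degree $\gamma-r$.

\emph{Step 1: the hyperplanes.} By Lemma~\ref{rel}(i), $e^{9N/8}P$ is hit in
$M$. By Lemma~\ref{two}(ii), the pieces between $e^N$ and $e^{9N/8}$ contribute
nothing. So $e^NP$ is hit in $M$. The $2^r-1$ pieces between $e^{N-1}$ and
$e^N$ have $u=N$ and $c(\eta)\leqslant2N\leqslant N_1/8$. By induction they
contribute at most $(r-2)[r]!/3$ in total. It remains to prove that
$\dim Q\overline M\leqslant[r]!/3$.

\emph{Step 2: reduction to codimension $2$.} For $W$ of codimension $2$, let
$\tau_W$ be the product of the factors of $\tau$ that vanish on $W$. Put
$A^W=e_W^N\tau_WP$, so that $e_W^NM\subset A^W\subset M$. We claim that the
images of the $A^W$ span $Q\overline M$.

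Otherwise some nonzero invariant functional on $M$ vanishes on $e^{N-1}P$ and
on every $A^W$. It induces a nonzero functional on a piece $(\eta,u)$ with
$u<N$ and $c(\eta)\leqslant2N$. This induces a nonzero functional on a standard
piece $(\zeta,u')$, which lives on some $W$. By Lemma~\ref{two}(i), $u+u'=N$
and $c(\zeta)\leqslant8N$. The last functional vanishes on
$\zeta e(W)^{4N}P(W)$, because $e_W^NM\subset A^W$. For $r=2$ this is absurd.
For $r\geqslant3$ we obtain a nonzero functional on a piece $(\xi,u'')$ with
$u''\leqslant12N<N_1$ and $c(\xi)\leqslant24N$, contrary to Lemma~\ref{van}.

There are $[r]!/(3[r-2]!)$ subspaces $W$. So it suffices to show that the image
of each $A^W$ has dimension at most $[r-2]!$.

\emph{Step 3: one subspace.} Choose coordinates $x_1,\dots,x_{r-2},y_1,y_2$
with $W=\{y=0\}$. Put $I=(y_1,y_2)$, $e_0=y_1y_2(y_1+y_2)$ and
$A_j=e_W^N(\tau_WP\cap I^j)$.

We first show that $A_{N-1}$ maps to zero in $Q\overline M$. Filter it by the
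ideals $e_W^N(\tau_1P\cap I^{N-1})$, where $\tau_1$ goes from $\tau_W$ to
$e_0^{N-1}$ one factor at a time. The last ideal lies in $e^{N-1}P$. Each
subquotient is $\Sigma^{u-1}\eta P(H)$, with $H\supset W$ and $u<N$. In $\eta$,
the form that defines $W$ has multiplicity $\max(\deg\tau_1,N-1)-(u-1)$, which
lies between $N-u$ and $2N$. Every other nonzero form has multiplicity $2N$.
Lemma~\ref{two}(ii) now gives the assertion.

Next,
\[A_j/A_{j+1}\cong(\tau_W\F[y])_j\otimes e(W)^{4N}P(W),\]
with $\A$ acting on the second factor. The relevant dimension for that factor
is $q(e(W)^{4N},\gamma_1+N-2-j)$. It is zero for $j<N-2$, by Lemma~\ref{van}.
It is at most $[r-2]!$ for $j=N-2$, by Proposition~\ref{count}. So the image of
$A^W$ is a quotient of
\[(\tau_W\F[y])_{N-2}\otimes
\bigl(Q(e(W)^{4N}P(W))\bigr)_{\gamma_1-(r-2)} .\]
By instability, the hit elements of $\tau_W\F[y]$ in degree $N-2$ are sums of
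elements $Sq^ih$ with $0<i<N/2$. Lemma~\ref{slice}(ii), with $L=L'=N/2$, shows
that they contribute zero. We may therefore replace the first factor by
$(Q(\tau_W\F[y]))_{N-2}$.

Finally, this space has dimension at most $1$. Indeed, with $L=N/2$,
Lemma~\ref{silthom} shows that $\tau_W(y_1^L,y_2^L)$ is hit in $\tau_W\F[y]$ in
degree $2L-2$. So Lemma~\ref{dual}(b) applies to every invariant functional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Put $\gamma=\sum_{i=1}^{k-2}2^{d_i-1}$. The target of the squaring operation
has dimension $q_k(1+\gamma)$. The $2^k-1$ standard pieces of $(1,1+\gamma)$
have $u=1$ and $c(\eta)\leqslant2\leqslant\low(\gamma)/8$. By
Proposition~\ref{count2} with $r=k-1$, we get
$q_k(1+\gamma)\leqslant(k-2)[k]!/3$. The kernel has dimension $[k]!/3$, by
Theorem~\ref{A}. Thus $\dim(QP_k)_n\leqslant(k-1)[k]!/3$. The opposite
inequality is \cite[Proposition 24.5.1]{wa4}; see also
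\cite[Theorem 4.1]{su4}.
\end{proof}

\section{A product formula and its applications}\label{s5}

\subsection{Proof of Theorem \ref{C}}

We use two results of Hai, numbered as in the arXiv version of \cite{hai}.

\begin{thms}[Hai {\cite[Theorems 1.2(1) and 1.4]{hai}}]\label{hai}
Let $\dim V=r\geqslant1$.

{\rm i)} The ideal $(e_v^N:0\ne v\in V)$ contains every homogeneous polynomial
of degree greater than $N(2^r-1)-r$.

{\rm ii)} $q_r(2^{r-1})=[r-1]!$.
\end{thms}

\begin{lems}\label{thom}
Let $L=2^h$, and let $\tau$ be an Euler class on a space $W$ of dimension $r$,
with $2\deg\tau<L$. Let $\sigma$ be a positive multiple of $2^rL$.

{\rm i)} If $t>0$ and $\deg\tau+t<L$, then $q(\tau,\sigma-t)=0$.

{\rm ii)} The map $\varphi^h$ induces an isomorphism
$(Q(\tau P(W)))_{\sigma-r}\to E_{\sigma/L}(W)$. Hence the inclusion induces an
isomorphism $(Q(\tau P(W)))_{\sigma-r}\to E_\sigma(W)$.
\end{lems}

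\begin{proof}
Let $0\leqslant t<L-\deg\tau$. In degree $\sigma-r-t$, the ideal $\tau P(W)$ is
spanned by products $fg^L$, where $f=\tau x^\beta$ and all $\beta_i<L$. Then
\[\deg f=\rho L-r-t,\qquad\deg g=\sigma/L-\rho,\qquad\rho\leqslant r .\]
By \eqref{mu} and Lemma~\ref{silthom}, any product $fg^L$ with these degrees
and with $f\in\tau P(W)$ is hit in $\tau P(W)$, unless $\rho=r$ and $t=0$. This
proves i).

Let $\theta$ be an invariant functional in degree $\sigma-r$. For $g$ of degree
$\sigma/L-r$, the form $f\mapsto\theta(fg^L)$ satisfies the hypotheses of
Lemma~\ref{dual}(a). So it equals $\lambda(g)\kappa(f)$, where $\lambda$ is
linear. Since $\varphi^h(fg^L)=\varphi^h(f)g$, we get
$\theta=\lambda\circ\varphi^h$; both sides vanish on the products with
$\rho<r$.

As $\deg\tau<L$, some $f_0\in\tau P(W)$ has $\varphi^h(f_0)=1$. So $\varphi^h$
maps $\tau P(W)$ onto $P(W)$. Moreover
$\lambda(Sq^ig)=\theta(Sq^{iL}(f_0g^L))=0$ for $i>0$. This proves the first
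assertion of ii). The second follows by comparison with the case $\tau=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Put $P=P(V)$, $n=\sigma_1+\sigma_2-k$ and $L=2^h=2^{k+1}N$. For a subspace $W$
of dimension $r$, choose coordinates $x_1,\dots,x_r,y_1,\dots,y_{k-r}$ with
$W=\{y=0\}$. This identifies $P$ with $P(V/W)\otimes P(W)$. Put
\[I_W=(y_1,\dots,y_{k-r}),\qquad a=\sigma_1-(k-r)<N,\qquad\tau=e_W^N|_W .\]
Then $\deg\tau=N(2^k-2^{k-r})$, so Lemma~\ref{thom} applies with
$\sigma=\sigma_2$.

\emph{The map.} Taking the component of $y$-degree $a$ defines
\[\Psi_W:(QP)_n\longrightarrow E_{\sigma_1}(V/W)\otimes E_{\sigma_2}(W).\]
Suppose that we change the $x_i$ by linear forms in $y$. By Taylor's formula,
this component changes by terms whose second factor is a divided derivative
$\partial^{(\beta)}g$ with $0<|\beta|\leqslant a$. Such a derivative has no
monomial whose exponents are all congruent to $-1$ modulo $L$. So it is killed
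by $\varphi^h$, and it is hit by Lemma~\ref{thom}(ii). Hence $\Psi_W$ does not
depend on the coordinates, and $\Psi=(\Psi_W)_W$ is $GL(V)$-equivariant.

\emph{Surjectivity.} For $f\in P(V/W)_a$ and $g\in P(W)$ we have
$\Psi_W(e_W^Nfg)=[f]\otimes[\tau g]$. These elements span the target of
$\Psi_W$, by Lemma~\ref{thom}(ii). If $W'\not\supset W$, then
$e_W^N\in I_{W'}^N$, so $\Psi_{W'}(e_W^Nfg)=0$. By triangularity, $\Psi$ is
onto.

\emph{The dimension count.} Let $H_r\subset(QP)_n$ be the image of the ideal
$(e_W^N:\dim W=r)$. Then $(QP)_n=H_0\supset H_1\supset\dots\supset H_{k+1}=0$.
It suffices to prove that, for $\dim W=r$, the image of $e_W^NP$ in
$H_r/H_{r+1}$ has dimension at most $q_{k-r}(\sigma_1)q_r(\sigma_2)$.

Put $M_j=e_W^NI_W^j$ for $j\geqslant0$. Then
$M_j/M_{j+1}\cong P(V/W)_j\otimes\tau P(W)$, with $\A$ acting on the second
factor. If $W^+/W=\langle\bar v\rangle$, then $e_{W^+}=e_We_{\bar v}$. So for
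$r<k$, Theorem~\ref{hai}(i) applied to $V/W$ shows that $M_j$ maps to zero in
$H_r/H_{r+1}$ once $j\geqslant N(2^{k-r}-1)$. For $r=k$ we have $M_1=0$ and
$a>0$.

For each remaining $j>a$, the number $t=j-a$ satisfies
$\deg\tau+t<2^kN+k\leqslant L$. Hence $(Q(M_j/M_{j+1}))_n=0$, by
Lemma~\ref{thom}(i). Thus $M_j$ maps to zero for every $j>a$. If $a<0$, we are
done.

Let $a\geqslant0$. An element $e_W^Ny^\delta x^\beta$ of degree $n$ has
$|\beta|+r\equiv a-|\delta|\pmod N$. If $|\delta|<a$, it is hit by
Lemma~\ref{slice}(i), applied to the ideal $P$ with $T=N$ and $L'=0$. So the
image of $M_0$ equals that of $M_a$, and it is a quotient of
\[P(V/W)_a\otimes(Q(\tau P(W)))_{\sigma_2-r}.\]
By Lemma~\ref{slice}(ii), we may replace the first factor by
$E_{\sigma_1}(V/W)$. By Lemma~\ref{thom}(ii), the second factor is
$E_{\sigma_2}(W)$. This gives the required bound, so $\Psi$ is bijective.
\end{proof}

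\subsection{Proofs of Corollaries \ref{D} and \ref{E}}

There are $[k]!/([r]![k-r]!)$ subspaces of dimension $r$ in $\F^k$. So under
the hypotheses of Theorem~\ref{C}, applied in all ranks up to $k$,
\begin{equation}\label{mult}
Z_{\sigma_1+\sigma_2}\equiv Z_{\sigma_1}Z_{\sigma_2}\pmod{z^{k+1}}.
\end{equation}
By \eqref{kam} and Theorem~\ref{hai}(ii), we also have
$Z_{2^d}\equiv C\pmod{z^{k+1}}$ for $d\geqslant k-1$.

\begin{proof}[Proof of Corollary~\ref{D}]
We have $n+k=(k-s)+\sum_i2^{d_i}$. If $s<k$, split off $k-s$ by \eqref{mult}
with $N=2^{k-1}$; if $s=k$, note that $Z_0=1$. Then split off
$2^{d_s},2^{d_{s-1}},\dots$ in turn, using $N=2^{d_i+1}$ for the digit
$2^{d_i}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{E}]
Consider $E_\sigma(V)$ with $\dim V\leqslant k$ and $\sigma>0$, and use
induction on $\sigma$. The module is zero if $\alpha(\sigma)>k$. If
$2^k\mid\sigma$, apply \eqref{kam}. If the positions of two successive ones in
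$\sigma$ differ by at least $2k+2$, apply Theorem~\ref{C}. In the remaining
case the top digit of $\sigma$ has position at most
$(k-1)+(k-1)(2k+1)=2k^2-2$.
\end{proof}

\subsection{Sharpness of the hypotheses}

\begin{props}\label{sharp}
For every $k\geqslant3$, each of Theorems~\ref{A} and~\ref{B} becomes false if
any one of its inequalities on the $d_i$ is relaxed by $1$.
\end{props}

\begin{proof}
Let the chosen inequality fail by exactly $1$, and let all the others hold with
a large margin. Then \eqref{mult} applies to $\sigma=n+k=2+\sum2^{d_i}$ and to
$\sigma/2$. The kernel of the squaring operation has dimension
$q_k(\sigma)-q_k(\sigma/2)$.

We use the following values from \cite{pe,ka}. The space $QP_2$ has dimensions
$2,2,3$ in degrees $1,4,16$, and $QP_3$ has dimensions $7,13,13$ in degrees
$3,15,33$. Together with \eqref{kam}, they give, for large $d$,
\begin{gather*}
Z_2-Z_1=\tfrac13z^2,\qquad Z_6-Z_3=\tfrac6{21}z^3+O(z^4),\qquad
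Z_{3\cdot2^d}=\tfrac23z^2+O(z^3),\\
Z_{18}\equiv Z_{9\cdot2^d}\equiv z^2+\tfrac{13}{21}z^3,\qquad
Z_2C\equiv C^2\equiv z^2+\tfrac{14}{21}z^3\pmod{z^4}.
\end{gather*}

If $d_{k-2}=2$, the kernel has dimension $\frac6{21}[k]!$. If one gap equals
$1$, it has dimension $\frac29[k]!$. Both numbers are less than $\frac13[k]!$.

If $d_{k-2}=4$, a factor $Z_2C$ of $Z_2C^{k-2}$ is replaced by $Z_{18}$. If one
gap equals $3$, a factor $C^2$ is replaced by $Z_{9\cdot2^d}$. In both cases
$\dim(QP_k)_n$ is less than $(k-1)[k]!/3$ by $[k]!/21$.
\end{proof}

\end{document}
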